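\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}{Question}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calQ}{\mathcal{Q}}
\numberwithin{equation}{section}
\usepackage[hidelinks]{hyperref}

\title[Einstein Submanifolds of Indefinite Space Forms]{K\"ahler--Einstein Submanifolds of Indefinite Space Forms with Nonconstant Curvature Invariants}
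\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\raggedbottom

\begin{abstract}
Let $(M^n,g)$ be a nondegenerate complex submanifold of a
finite-dimensional complex space form, satisfying
\[
 \Ric=\lambda g.
\]
For positive definite ambient metrics, the scalar curvature invariants of
$M$ are expected to be constant. We prove that this fails once $g$ has a
single negative direction. The counterexamples are algebraic. They include
a complete Ricci-flat fivefold, and examples with $\lambda\ne0$ in every
indefinite signature with $n\ge6$. The definite case remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

A K\"ahler--Einstein submanifold of a complex space form is a complex
submanifold $M^n$ whose induced metric $g$ is nondegenerate and satisfies
\begin{equation}\label{eq:einstein}
 \Ric=\lambda g.
\end{equation}
The ambient space always has finite dimension, but its metric may be
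indefinite. Dimensions and signatures are counted over $\C$.

The study of such submanifolds goes back to Calabi~\cite{Calabi53}.
Umehara~\cite{Umehara87} proved that they are totally geodesic in
Euclidean space and in complex hyperbolic space. In projective space,
Hulin~\cite{Hulin} showed that the compact ones have $\lambda>0$.

The standard examples in projective space are the flag manifolds with
their invariant Einstein metrics, suitably scaled; see
Takeuchi~\cite{Takeuchi}. They are expected to be the only ones. We
follow the formulation of Di Scala--Sombra~\cite{DiScalaSombra}.

\begin{conjecture}[Homogeneity conjecture]\label{conj:homogeneity}
A compact K\"ahler--Einstein manifold that admits a holomorphic isometric
immersion into some $\C\PP^N$ is homogeneous.
\end{conjecture}

The conjecture is known in small codimension. Smyth~\cite{Smyth} and
Chern~\cite{Chern} treated hypersurfaces, and Tsukada~\cite{Tsukada}
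treated codimension two. Hano~\cite{Hano} settled the case of complete
intersections. Without a bound on the codimension,
Caib\u ar--Loi~\cite{CaibarLoi} proved the conjecture for surfaces and
Lee~\cite{Lee} for threefolds. Lee's paper also surveys the toric case.

The same problem has been studied without the sign condition. For
indefinite space forms, see Barros--Romero~\cite{BarrosRomero},
Montiel--Romero~\cite{MontielRomero}, Umehara~\cite{Umehara88}, and
Loi--Mossa~\cite{LoiMossa}. Manno--Salis~\cite{MannoSalis} raised the
classification problem in para-K\"ahler geometry and studied its toric
case. Romero~\cite{Romero} found complete Ricci-flat complex
hypersurfaces that are not locally symmetric. They are built from
functions of null coordinates, and a boost of these coordinates shows
that all their scalar curvature invariants vanish; compare~\cite{Hervik}.

By Pr\"ufer--Tricerri--Vanhecke~\cite{PTV}, a Riemannian manifold is
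locally homogeneous exactly when its scalar curvature invariants are
constant. Conjecture~\ref{conj:homogeneity} is therefore a statement
about these invariants. In that form it makes sense in every signature,
and Romero's examples do not contradict it. This leads us to the
following question. A positive answer would imply
Conjecture~\ref{conj:homogeneity}.

\begin{question}\label{q:invariants}
Are the scalar curvature invariants of every K\"ahler--Einstein
submanifold of a definite or indefinite complex space form constant?
\end{question}

In this paper we answer Question~\ref{q:invariants} in the negative, for
flat and for nonflat ambient spaces. We do not settle
Conjecture~\ref{conj:homogeneity} itself.

The invariants we use are the eigenvalues of the curvature operator
$\calR$ on $S^2T^{1,0}M$. Write $\C^{r,s}$, $\PP^{r,s}$, and $\HH^{r,s}$
for the flat, projective, and hyperbolic space forms of signature $(r,s)$.
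On $\C^5$ we use coordinates $(z,x,w)\in\C\times\C^2\times\C^2$. We begin
with the flat ambient space.

\begin{theorem}[Ricci-flat examples]\label{thm:ricci-flat}
Let $\varphi(z)$ be an entire function, and put
\begin{equation}\label{eq:potential-intro}
 \Psi=|z|^2+i(x_1\bar x_2-x_2\bar x_1)
 +\frac12\sum_{a=1}^2
 \bigl(w_a+\bar w_a+\bar\varphi\,x_a+\varphi\,\bar x_a\bigr)^2 .
\end{equation}
Then $\Psi$ is the potential of a Ricci-flat metric of signature $(4,1)$
on $\C^5$. This metric is induced by a closed holomorphic embedding into
$\C^{9,4}$, which is polynomial when $\varphi$ is. Moreover
\begin{equation}\label{eq:spectrum-intro}
 \det(t\Id-\calR)
 =t^9\bigl(t^2-4|\varphi'|^4\bigr)^2\bigl(t^2+8|\varphi'|^4\bigr).
\end{equation}
If $\varphi$ is a polynomial of degree at most two, the metric is
geodesically complete.
\end{theorem}

Thus $\varphi=z^2/2$ gives a complete algebraic Ricci-flat submanifold
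with $\tr\calR^4=192|z|^8$. From these metrics we obtain examples with
nonzero Einstein constant.

\begin{theorem}[Nonzero Einstein constant]\label{thm:einstein}
Let $p,q\ge1$ and $n=p+q\ge6$. There is a connected complex submanifold
$M^n$ of some $\PP^{r,s}$ or $\HH^{r,s}$, open in an algebraic variety,
whose induced metric has signature $(p,q)$ and satisfies
\begin{equation}\label{eq:einstein-conclusion}
 \Ric=\varepsilon(n+1)g,\qquad
 \tr(\calR-2\varepsilon\Id)^4=192\rho^4 .
\end{equation}
Here $\varepsilon=1$ in the projective case, $\varepsilon=-1$ in the
hyperbolic case, and $\rho$ is a positive function without critical
points. In particular, no open subset of $M$ is locally homogeneous. For
$(p,q)=(5,1)$ the ambient space can be taken to be $\HH^{10,4}$.
\end{theorem}

Passing to another real form gives the corresponding statement in the
setting of Manno--Salis.

\begin{corollary}\label{cor:para}
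For $n\ge5$, some flat para-K\"ahler space contains an immersed
Ricci-flat para-K\"ahler submanifold of real dimension $2n$ on which
$\tr\calR^4$ is nonconstant on every open set. For $n\ge6$, some
para-complex projective space contains an immersed
para-K\"ahler--Einstein submanifold of real dimension $2n$ on which
$\tr(\calR-2\Id)^4$ is nonconstant on every open set.
\end{corollary}

\begin{remark}\label{rem:scope}
We make no claim of completeness in Theorem~\ref{thm:einstein} or
Corollary~\ref{cor:para}. We also do not claim that the dimensions are
minimal. The eigenvalues of $\calR$ cannot vary in codimension one: by
the Gauss equation, $\calR$ is then a constant multiple of the identity
plus an operator of rank at most one, whose trace is fixed by
\eqref{eq:einstein}.
\end{remark}

The construction rests on one feature of Hermitian forms of signature
$(1,1)$. Such a form has a real null plane that is not a complex line.
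Twisting along this plane leaves the volume form unchanged, but the
twisting is visible in the eigenvalues of the curvature. The twisting
itself is of the type used by Calabi~\cite{Calabi79} and
Pedersen--Poon~\cite{PedersenPoon}. For $\varphi=z$, it is governed by a
Hermitian form of the classical plane of nilpotent $3\times3$ matrices
that cannot be simultaneously triangularized; see~\cite{MOR}.

Section~\ref{sec:preliminaries} fixes the conventions and recalls how
curvature is read from a potential.
Sections~\ref{sec:null}--\ref{sec:embedding} construct the Ricci-flat
metrics, their embeddings, and their symmetries.
Sections~\ref{sec:spectrum}--\ref{sec:complete} compute the curvature
operator and prove completeness. Section~\ref{sec:lift} produces a
nonzero Einstein constant, and Section~\ref{sec:signatures} proves
Theorem~\ref{thm:einstein} and Corollary~\ref{cor:para}.

\section{Preliminaries}\label{sec:preliminaries}

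This section collects the formulas for K\"ahler potentials that we need.
None of them depends on the signature.

Hermitian forms are linear in the first variable. A real function $\Phi$
is a potential of $g$ if $g_{i\bar j}=\partial_i\partial_{\bar j}\Phi$.
Our conventions are
\begin{equation}\label{eq:curvature}
\begin{gathered}
 R_{i\bar jk\bar l}=-\partial_k\partial_{\bar l}g_{i\bar j}
 +g^{a\bar b}\,\partial_kg_{i\bar b}\,\partial_{\bar l}g_{a\bar j},\\
 \Ric_{i\bar j}=-\partial_i\partial_{\bar j}\log|\det(g_{k\bar l})|.
\end{gathered}
\end{equation}
Put $u\odot v=\frac12(u\otimes v+v\otimes u)$. The induced form on
$S^2T^{1,0}M$ is
\begin{equation}\label{eq:symmetric-form}
 \langle u\odot v,u'\odot v'\rangle
 =\frac12\bigl(\langle u,u'\rangle\langle v,v'\rangle
 +\langle u,v'\rangle\langle v,u'\rangle\bigr),
\end{equation}
and the curvature operator is defined by
\[
 \langle\calR(u\odot v),u'\odot v'\rangle=R(u,\bar u',v,\bar v').
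\]
Replacing $g$ by $-g$ replaces $\calR$ by $-\calR$ and does not change
the Ricci tensor.

For $r\ge1$, the space $\HH^{r,s}$ consists of the points $[Z_0:Z_1:F]$,
with $F\in\C^{r-1,s}$, at which
\begin{equation}\label{eq:hyperbolic}
 2\re(Z_1\bar Z_0)-\langle F,F\rangle>0.
\end{equation}
Its potential is minus the logarithm of this expression, and its
curvature operator is $-2\Id$. Changing the sign of the metric gives
$\PP^{s,r}$, where $\calR=2\Id$; see~\cite{BarrosRomero}.

The following normal form is due to Bochner~\cite{Bochner}; see
also~\cite{Calabi53}. The formula for $\calR$ is immediate from
\eqref{eq:curvature}.

\begin{lemma}[Normal coordinates]\label{lem:normal}
Near any point, a real-analytic potential can be written in suitable
holomorphic coordinates $\zeta$, centered at that point, as
\[
 \Phi=2\re h+\langle\zeta,\zeta\rangle+Q(\zeta)+O(|\zeta|^5),
\]
where $h$ is holomorphic and $Q$ is a real polynomial of bidegree
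$(2,2)$. Given any such expansion, let $\calQ$ be the self-adjoint
operator with
$Q(\zeta)=\langle\calQ(\zeta\odot\zeta),\zeta\odot\zeta\rangle$.
Then $\calR=-4\calQ$ at the center.
\end{lemma}

We will find the eigenvalues of $\calQ$ from a smaller matrix.

\begin{lemma}[Reduction to a Gram matrix]\label{lem:gram}
Suppose that $Q=\sum_{j,k}h_{jk}\ell_j\bar\ell_k$, where $(h_{jk})$ is
Hermitian and $\ell_j(\zeta)=\langle\zeta\odot\zeta,s_j\rangle$. Put
$G_{jk}=\langle s_j,s_k\rangle$. Then $\calQ$ and the matrix $Gh$ have the
same nonzero eigenvalues, with the same algebraic multiplicities.
\end{lemma}

\begin{proof}
We have $\calQ\sigma=\sum_{j,k}h_{jk}\langle\sigma,s_j\rangle s_k$. Thus
$\calQ=SL$, where $S(a)=\sum_ka_ks_k$ and
$(L\sigma)_k=\sum_jh_{jk}\langle\sigma,s_j\rangle$. The matrix of $LS$ is
the transpose of $Gh$, and $SL$ and $LS$ have the same nonzero spectrum.
\end{proof}

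\begin{remark}\label{rem:riemannian}
The Riemann tensor acts on the complexified symmetric two-tensors of $M$.
This action preserves $S^2T^{1,0}M$, and there it is a fixed nonzero
multiple of $\calR$. If the spectrum of $\calR$ is nonconstant on every
open set, then so is the spectrum of this larger operator. Hence the
underlying pseudo-Riemannian metric has a nonconstant scalar invariant on
every open set, and it is nowhere locally homogeneous.
\end{remark}

\section{A real null plane}\label{sec:null}

We first write the metric of Theorem~\ref{thm:ricci-flat} as a sum of
squares in a triangular coframe. Ricci-flatness is then immediate. We
carry along a real parameter, which will later change the signature.

On $\C^2$, let $u\cdot v=u_1v_1+u_2v_2$ be the bilinear product, and put
\begin{equation}\label{eq:form}
 \langle u,v\rangle_0=i(u_1\bar v_2-u_2\bar v_1),\qquad
 f(u)=i(-u_2,u_1).
\end{equation}
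The form $\langle\cdot,\cdot\rangle_0$ has signature $(1,1)$. In the
standard basis $e_1,e_2$ its matrix is
\[
 J=\begin{pmatrix}0&i\\-i&0\end{pmatrix}.
\]
We write $|u|^2=u\cdot\bar u$ for the positive definite norm.

\begin{lemma}[The null plane]\label{lem:null}
For $u,v\in\C^2$ one has $f(f(u))=u$ and
\begin{equation}\label{eq:f-identities}
\begin{gathered}
 \langle f(u),v\rangle_0=u\cdot\bar v,\qquad
 \langle f(u),f(v)\rangle_0=\langle u,v\rangle_0,\\
 u\cdot f(v)=-v\cdot f(u).
\end{gathered}
\end{equation}
If $u\in\R^2$, then $f(u)$ is purely imaginary and
$\langle f(u),f(u)\rangle_0=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:form},
\[
 \langle f(u),v\rangle_0=i(-iu_2\bar v_2-iu_1\bar v_1)=u\cdot\bar v.
\]
Consequently
$\langle f(u),f(v)\rangle_0=u\cdot\overline{f(v)}=\langle u,v\rangle_0$,
and this vanishes when $u=v$ is real. The other assertions are immediate
from the definition of $f$.
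\end{proof}

Fix an entire function $\varphi(z)$ and a real number $c\ne0$. Define the
$\R^2$-valued functions
\[
 \gamma=\bar\varphi\,x+\varphi\,\bar x,\qquad \tau=w+\bar w+\gamma,
\]
and put
\begin{equation}\label{eq:potential}
 \Psi_c=|z|^2+\langle x,x\rangle_0+\frac c2|\tau|^2.
\end{equation}
The potential \eqref{eq:potential-intro} is $\Psi_1$. Let $g_c$ be the
Hermitian form with potential $\Psi_c$.

\begin{lemma}[Triangular coframe]\label{lem:coframe}
Put
\[
 \beta=dx+c\,f(\tau)\,d\varphi,\qquad
 \theta=dw+\bar\varphi\,dx+\bar x\,d\varphi.
\]
Then
\begin{equation}\label{eq:metric}
 g_c=|dz|^2+\langle\beta,\beta\rangle_0+c|\theta|^2.
\end{equation}
In the coordinates $(z,x,w)$ one has $\det g_c=-c^2$. Hence $g_c$ is
Ricci-flat. Its signature is $(4,1)$ for $c>0$ and $(2,3)$ for $c<0$.
\end{lemma}

\begin{proof}
We have $\partial\tau=\theta$, and the complex Hessian of $\tau$ is
$2\re(d\varphi\,d\bar x)$. Therefore
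\[
 g_c=|dz|^2+\langle dx,dx\rangle_0
 +2c\re(d\varphi\;\tau\cdot d\bar x)+c|\theta|^2.
\]
On the other hand, Lemma~\ref{lem:null} gives
\[
 \langle\beta,\beta\rangle_0
 =\langle dx,dx\rangle_0+2c\re(d\varphi\;\tau\cdot d\bar x)
 +c^2|d\varphi|^2\langle f(\tau),f(\tau)\rangle_0.
\]
The last term is zero because $\tau$ is real. This proves
\eqref{eq:metric}.

The matrix expressing $(dz,\beta,\theta)$ in terms of $(dz,dx,dw)$ is
triangular, with ones on the diagonal. Since $\det J=-1$, the determinant
and the signature follow from \eqref{eq:metric}. The Ricci tensor
vanishes by \eqref{eq:curvature}.
\end{proof}

\section{The embedding and the symmetries}\label{sec:embedding}

We next express $\Psi_c$ as a Hermitian form in finitely many holomorphic
functions. This gives the embedding. We also find enough isometries to
reduce the curvature calculation to a single point.

\begin{lemma}[Finite rank]\label{lem:embedding}
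Put $\xi=x+c\,\varphi f(w)$. Then
\begin{equation}\label{eq:finite-rank}
\begin{aligned}
 \Psi_c={}&c\re(w\cdot w)+|z|^2+c|w|^2+\langle\xi,\xi\rangle_0
 -c^2\langle\varphi w,\varphi w\rangle_0\\
 &+c|\varphi x|^2+2c\re\bigl((w\cdot x)\bar\varphi\bigr)
 +c\re\bigl((x\cdot x)\bar\varphi^2\bigr).
\end{aligned}
\end{equation}
Consequently $g_c$ is induced by the closed holomorphic embedding
\begin{equation}\label{eq:embedding}
 F=(z,\ w,\ \xi,\ \varphi w,\ \varphi x,\ w\cdot x,\ \varphi,\
 x\cdot x,\ \varphi^2)
\end{equation}
of $\C^5$ into a flat space of dimension $13$. For $c>0$ this space is
$\C^{9,4}$.
\end{lemma}

\begin{proof}
The three terms in the expansion of $\frac12|\tau|^2$ are
\[
\begin{aligned}
 \tfrac12|w+\bar w|^2&=|w|^2+\re(w\cdot w),\\
 (w+\bar w)\cdot\gamma
 &=2\re\bigl((w\cdot x)\bar\varphi\bigr)+2\re(\varphi\,w\cdot\bar x),\\
 \tfrac12|\gamma|^2&=|\varphi x|^2+\re\bigl((x\cdot x)\bar\varphi^2\bigr).
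\end{aligned}
\]
By \eqref{eq:f-identities},
\[
 \langle\xi,\xi\rangle_0=\langle x,x\rangle_0
 +2c\re(\varphi\,w\cdot\bar x)+c^2\langle\varphi w,\varphi w\rangle_0.
\]
Substitution in \eqref{eq:potential} gives \eqref{eq:finite-rank}.

The first term of \eqref{eq:finite-rank} is pluriharmonic. The other seven
terms form a nondegenerate Hermitian form in the components of $F$. For
$c>0$ their signatures are
\[
 (1,0),\ (2,0),\ (1,1),\ (1,1),\ (2,0),\ (1,1),\ (1,1),
\]
with sum $(9,4)$. Finally, $(z,x,w)\mapsto(z,w,\xi)$ is a biholomorphism
of $\C^5$. Thus the image of $F$ is a graph over the first five
coordinates.
\end{proof}

\begin{lemma}[Symmetries]\label{lem:symmetries}
The holomorphic isometries of $g_c$ that preserve $z$ act transitively on
each level set of $z$.
\end{lemma}

\begin{proof}
For $b\in\R^2$ and $y\in\C^2$, consider the three maps
\begin{align}
 (z,x,w)&\longmapsto\bigl(z,\ x-c\,\varphi f(b),\ w+b/2\bigr),
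 \label{eq:symmetry-one}\\
 (z,x,w)&\longmapsto(z,\ x+y,\ w-\varphi\bar y),\label{eq:symmetry-two}\\
 (z,x,w)&\longmapsto(z,\ x,\ w+ib).\label{eq:symmetry-three}
\end{align}
The last two preserve $\tau$ and change $\langle x,x\rangle_0$ by a
pluriharmonic function. Hence they are isometries.

The first map preserves $\gamma$, since $f(b)$ is purely imaginary. It
therefore sends $\tau$ to $\tau+b$. By Lemma~\ref{lem:null}, it sends
$\langle x,x\rangle_0$ to $\langle x,x\rangle_0-c\,b\cdot\gamma$. The
total change of $\Psi_c$ is
\[
 -c\,b\cdot\gamma+c\,b\cdot\tau+\frac c2|b|^2
 =c\,b\cdot(w+\bar w)+\frac c2|b|^2,
\]
which is again pluriharmonic.

Given a point, use \eqref{eq:symmetry-one} to arrange $\tau=0$ and then
\eqref{eq:symmetry-two} to arrange $x=0$. Now $w$ is purely imaginary, and
\eqref{eq:symmetry-three} moves the point to $(z,0,0)$.
\end{proof}

\section{The spectrum of the curvature operator}\label{sec:spectrum}

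We now show that the twisting, which does not affect the determinant of
the metric, does affect the eigenvalues of $\calR$. The quartic part of
the potential involves only seven quadratic forms, and its spectrum
splits into three small blocks.

\begin{proposition}[Characteristic polynomial]\label{prop:spectrum}
Put $\mu=c|\varphi'(z)|^2$. The curvature operator of $g_c$ satisfies
\begin{equation}\label{eq:spectrum}
 \det(t\Id-\calR)=t^9(t^2-4\mu^2)^2(t^2+8\mu^2).
\end{equation}
In particular, $\tr\calR^4=192\mu^4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:symmetries}, it is enough to consider a point
$(z_0,0,0)$. Use $z-z_0$ and $w+\overline{\varphi(z_0)}\,x$ as new
coordinates in place of $z$ and $w$. Up to a pluriharmonic function, the
potential keeps the form \eqref{eq:potential}, with $\varphi$ replaced by
$\varphi-\varphi(z_0)$. We may therefore assume that the point is the
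origin and that
\[
 \varphi=\alpha z+\sigma z^2+O(z^3).
\]

Put $\zeta=z+c\bar\alpha\,(w\cdot x)$. Then
\[
 |z|^2+2c\re\bigl((w\cdot x)\bar\alpha\bar z\bigr)
 =|\zeta|^2-c^2|\alpha|^2|w\cdot x|^2.
\]
The coordinates $(\zeta,\xi,w)$ agree with $(z,x,w)$ to first order.
Hence \eqref{eq:finite-rank} becomes
\[
 \Psi_c=c\re(w\cdot w)+|\zeta|^2+\langle\xi,\xi\rangle_0+c|w|^2+Q+O(5),
\]
where $O(5)$ denotes terms of order at least five and
\begin{equation}\label{eq:quartic}
\begin{aligned}
 Q={}&c|\alpha|^2|\zeta\xi|^2
 -c^2|\alpha|^2\langle\zeta w,\zeta w\rangle_0
 +c\re\bigl(\bar\alpha^2(\xi\cdot\xi)\bar\zeta^2\bigr)\\
 &+2c\re\bigl(\bar\sigma(w\cdot\xi)\bar\zeta^2\bigr)
 -c^2|\alpha|^2|w\cdot\xi|^2.
\end{aligned}
\end{equation}
This is an expansion of the type in Lemma~\ref{lem:normal}.

We apply Lemma~\ref{lem:gram}. The linear functions $\zeta$, $\xi_a$, and
$w_a$ are represented by tangent vectors $E$, $X_a$, and $W_a$. By
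\eqref{eq:f-identities}, $X_a$ is the vector $f(e_a)$ in the
$\xi$-plane. The three groups of vectors are mutually orthogonal, and
\[
 \langle E,E\rangle=1,\qquad \langle X_a,X_b\rangle=J_{ab},\qquad
 \langle W_a,W_b\rangle=c^{-1}\delta_{ab}.
\]
A product of two linear functions is represented by the symmetric product
of the corresponding vectors. We group the quadratic forms in
\eqref{eq:quartic} as
\[
 (\zeta\xi_1,\zeta\xi_2),\qquad(\zeta w_1,\zeta w_2),\qquad
 (\zeta^2,\ \xi\cdot\xi,\ w\cdot\xi).
\]
Both $G$ and $h$ are block diagonal for this grouping.

For the first two groups, \eqref{eq:symmetric-form} and
\eqref{eq:quartic} give
\[
 G_1=\frac12J,\quad h_1=c|\alpha|^2\Id,\qquad
 G_2=\frac1{2c}\Id,\quad h_2=-c^2|\alpha|^2J.
\]
Since $J$ has eigenvalues $\pm1$, each of $G_1h_1$ and $G_2h_2$ has
eigenvalues $\pm\mu/2$.

The three forms in the last group are mutually orthogonal. Their squared
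norms are
\[
 1,\qquad \sum_{a,b}J_{ab}^2=-2,\qquad \frac1{2c}\sum_aJ_{aa}=0.
\]
Therefore
\[
 G_3h_3=
 \begin{pmatrix}1&0&0\\0&-2&0\\0&0&0\end{pmatrix}
 \begin{pmatrix}
 0&\frac c2\alpha^2&c\sigma\\
 \frac c2\bar\alpha^2&0&0\\
 c\bar\sigma&0&-c^2|\alpha|^2
 \end{pmatrix}
 =\begin{pmatrix}
 0&\frac c2\alpha^2&c\sigma\\
 -c\bar\alpha^2&0&0\\
 0&0&0
 \end{pmatrix}.
\]
Its eigenvalues are $0$ and $\pm i\mu/\sqrt2$. They do not depend on
$\sigma$.

Multiplication by $-4$ shows that $\calR$ has eigenvalues $\pm2\mu$, each
twice, and $\pm2\sqrt2\,i\mu$. The other nine eigenvalues on the
$15$-dimensional space $S^2\C^5$ are zero. This proves
\eqref{eq:spectrum}, and
\[
 \tr\calR^4=4(2\mu)^4+2(2\sqrt2\,\mu)^4=192\mu^4.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:cancellation}
Formula \eqref{eq:spectrum} gives $\tr\calR=\tr\calR^2=\tr\calR^3=0$. The
cancellation in $\tr\calR^2$ uses the nonreal eigenvalues. It could not
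occur for a definite metric, whose curvature operator has real spectrum.
\end{remark}

\section{Geodesic completeness}\label{sec:complete}

A closed submanifold of an indefinite flat space need not be complete, so
we study the geodesic equation directly. Its cubic energy terms cancel.
What remains is controlled by the growth of $\varphi$.

\begin{proposition}[Completeness]\label{prop:complete}
If $\varphi$ is a polynomial of degree at most two, then $g_1$ is
geodesically complete.
\end{proposition}

\begin{proof}
For a potential $\Psi$ in holomorphic coordinates $Z$, the geodesic
equation is
\[
 \Psi_{i\bar j}\ddot Z^i+\Psi_{ik\bar j}\dot Z^i\dot Z^k=0.
\]
In other words, the second derivative of $\partial\Psi/\partial\bar Z^j$
along the curve vanishes when the conjugate variables are held fixed. For
$\Psi=\Psi_1$ we have
\[
 \frac{\partial\Psi}{\partial\bar w}=\tau,\qquad
 f\Bigl(\frac{\partial\Psi}{\partial\bar x}\Bigr)=x+\varphi f(\tau),\qquad
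 \frac{\partial\Psi}{\partial\bar z}=z+\overline{\varphi'}\,\tau\cdot x.
\]
Along a geodesic, write $\dot\varphi$ and $\ddot\varphi$ for the
derivatives of $\varphi(z(t))$, and put
\[
 \theta=\dot w+\bar\varphi\dot x+\dot\varphi\bar x,\qquad
 b=\dot x+\dot\varphi f(\tau),\qquad \eta=\im\theta.
\]
Then $\dot\tau=2\re\theta$. The first equation reads
$\ddot w+\bar\varphi\ddot x+\ddot\varphi\bar x=0$. With its help, the
other two become
\begin{gather}
 \ddot x+\ddot\varphi f(\tau)+2\dot\varphi f(\theta)=0,
 \label{eq:geodesic-x}\\
 \ddot z+\overline{\varphi'}\,(\tau\cdot\ddot x+2\theta\cdot\dot x)=0.
 \label{eq:geodesic-z}
\end{gather}

The first equation also gives
\begin{equation}\label{eq:theta-dot}
 \dot\theta=2\re\bigl(\overline{\dot\varphi}\,\dot x\bigr)
 =2\re\bigl(\overline{\dot\varphi}\,b\bigr),
\end{equation}
because $f(\tau)$ is purely imaginary. In particular, $\eta$ is constant.
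By \eqref{eq:geodesic-x},
\begin{equation}\label{eq:b-dot}
 \dot b=\dot\varphi f(\dot\tau-2\theta)=-2i\dot\varphi f(\eta).
\end{equation}
Since $\eta\cdot f(\eta)=0$, the number $k=\eta\cdot b$ is constant as
well.

Take the product of \eqref{eq:geodesic-x} with $\tau$ and use
\eqref{eq:f-identities}. This gives
$\tau\cdot\ddot x=2\dot\varphi\,\theta\cdot f(\tau)$. Hence
\eqref{eq:geodesic-z} reduces to
\begin{equation}\label{eq:z-ddot}
 \ddot z=-2\,\overline{\varphi'}\,\theta\cdot b.
\end{equation}

Now put $\mathcal E=|\dot z|^2+|\re\theta|^2$. Equations
\eqref{eq:theta-dot} and \eqref{eq:z-ddot} yield
\[
 \dot{\mathcal E}
 =-4\re\bigl(\overline{\dot\varphi}\,\theta\cdot b\bigr)
 +4\re\theta\cdot\re\bigl(\overline{\dot\varphi}\,b\bigr)
 =4\im\bigl(k\,\overline{\dot\varphi}\bigr).
\]
Thus $\mathcal E-4\im(k\bar\varphi)$ is constant. Since
$\deg\varphi\le2$, there is a constant $C$, depending on the geodesic,
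such that
\[
 |\dot z|^2+|\re\theta|^2\le C(1+|z|^2).
\]
Gronwall's inequality bounds $z$, $\dot z$, and $\theta$ on every bounded
time interval. Integrating $\dot\tau=2\re\theta$ and \eqref{eq:b-dot}
bounds $\tau$ and $b$. The definitions of $b$ and $\theta$ then bound
$\dot x$, $x$, $\dot w$, and $w$, in this order. The geodesic therefore
extends to all of $\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ricci-flat}]
Take $c=1$. The signature and the Ricci tensor are given by
Lemma~\ref{lem:coframe}, and the embedding by Lemma~\ref{lem:embedding}.
The last two assertions are Propositions~\ref{prop:spectrum}
and~\ref{prop:complete}.
\end{proof}

\section{Passage to a nonzero Einstein constant}\label{sec:lift}

We next add one complex variable. The following form of Calabi's
construction~\cite{Calabi79} turns a Ricci-flat submanifold of a flat
space into an Einstein submanifold of a hyperbolic space. It multiplies
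the original curvature operator by a nonconstant function.

\begin{lemma}[Einstein lift]\label{lem:lift}
Let $F:\C^m\to\C^{r,s}$ be a closed holomorphic embedding, let $h$ be
entire, and put $\Phi=2\re h+\langle F,F\rangle$. Suppose that
$(\Phi_{i\bar j})$ has constant nonzero determinant and signature
$(p_0,q_0)$, and denote its curvatur operator by $\calR_\Phi$. Put
\[
 \rho=v+\bar v-\Phi,\qquad M=\{\rho>0\}\subset\C\times\C^m.
\]
Then $-\log\rho$ is the potential of a metric $g$ of signature
$(p_0+1,q_0)$ on $M$, induced by an embedding into $\HH^{r+1,s}$. It
satisfies
\begin{equation}\label{eq:lift}
 \Ric=-(m+2)g,\qquad
 \tr(\calR+2\Id)^4=\rho^4\tr\calR_\Phi^4.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:hyperbolic}, the map $[1:v-h:F]$ embeds $M$ in
$\HH^{r+1,s}$ and induces the potential $-\log\rho$. Differentiation
gives
\[
 g=\frac{\Phi_{i\bar j}\,dZ^i\,d\bar Z^j}{\rho}
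 +\frac{|\partial\rho|^2}{\rho^2},\qquad
 \det g=\frac{\det(\Phi_{i\bar j})}{\rho^{m+2}}.
\]
These formulas determine the signature and the Ricci tensor.

Fix a point of $M$, and let $\rho_0$ be the value of $\rho$ there. Apply
Lemma~\ref{lem:normal} to $\Phi$ at its projection to $\C^m$, and absorb
the holomorphic part of the expansion into $v$. In the resulting
coordinates $(u,\zeta)$, centered at the chosen point,
\[
 \rho=\rho_0+u+\bar u-\langle\zeta,\zeta\rangle-Q(\zeta)+O(5).
\]
Consequently
\[
 -\log\rho
 =-\log\bigl(\rho_0+u+\bar u-\langle\zeta,\zeta\rangle\bigr)
 +\frac{Q(\zeta)}{\rho_0}+O(5).
\]
The first term is a hyperbolic potential, with curvature operator
$-2\Id$. The second does not change the metric or its first derivatives
at the center. By \eqref{eq:curvature}, it adds $\rho_0^{-1}$ times the
curvature tensor of $\Phi$, in the $\zeta$-directions.

At the center, these directions are orthogonal to $\partial_u$ and carry
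the form $\rho_0^{-1}\langle\zeta,\zeta\rangle$. The form on their
symmetric square is thus scaled by $\rho_0^{-2}$. It follows that
$\calR+2\Id$ equals $\rho_0\calR_\Phi$ on this symmetric square and
vanishes on its orthogonal complement. This proves \eqref{eq:lift}.
\end{proof}

\section{Other signatures and the para-K\"ahler form}\label{sec:signatures}

It remains to vary the signature. For Hermitian metrics we change signs
and add flat factors. For para-K\"ahler metrics we polarize the potential
and choose a different real form.

\begin{proof}[Proof of Theorem~\ref{thm:einstein}]
Take $\varphi=z$. By Lemma~\ref{lem:coframe}, the potentials
\[
 \Psi_1,\qquad -\Psi_{-1},\qquad \Psi_{-1},\qquad -\Psi_1
\]
have signatures $(4,1)$, $(3,2)$, $(2,3)$, and $(1,4)$. Each has constant
determinant. By Proposition~\ref{prop:spectrum}, each satisfies
$\tr\calR^4=192$. Adding flat factors preserves both properties and gives
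every signature $(p_0,q_0)$ with $p_0,q_0\ge1$ and $p_0+q_0\ge5$. By
Lemma~\ref{lem:embedding}, all these potentials have the form required in
Lemma~\ref{lem:lift}, with $F$ and $h$ polynomial.

Suppose first that $p\ge2$. Choose $(p_0,q_0)=(p-1,q)$ and apply
Lemma~\ref{lem:lift}. This gives \eqref{eq:einstein-conclusion} with
$\varepsilon=-1$. The manifold $M$ is connected, since it is a bundle of
half-planes over $\C^{n-1}$. It is open in the image of a polynomial
embedding, and $\partial\rho/\partial v=1$. For $(p,q)=(5,1)$, the choice
$\Phi=\Psi_1$ gives the ambient space $\HH^{10,4}$.

If $p=1$, then $q\ge5$. Take the example of signature $(q,1)$ and reverse
the sign of the ambient metric. This gives
\eqref{eq:einstein-conclusion} with $\varepsilon=1$. In both cases,
Remark~\ref{rem:riemannian} excludes local homogeneity.
\end{proof}

A para-K\"ahler potential is a real function $\Phi(Z,\hat Z)$ on an open
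subset of $\R^n\times\R^n$ whose mixed Hessian is nondegenerate. Its
curvature is given by \eqref{eq:curvature}, with $\bar Z$ replaced by
$\hat Z$. The flat space has potential $\sum X_j\hat X_j$, and
para-complex projective space has potential $\log|\sum X_j\hat X_j|$ in
homogeneous coordinates.

\begin{proof}[Proof of Corollary~\ref{cor:para}]
Let $\varphi$ be a real polynomial. In $\Psi_c$, replace
$(\bar z,\bar x,\bar w)$ by independent variables
$(\hat z,\hat x,\hat w)$. The identities
\[
 \det g_c=-c^2,\qquad
 \tr\calR^4=192\bigl(c\,\varphi'(z)\varphi'(\hat z)\bigr)^4
\]
are rational in these variables and in $c$. They hold on a maximally
totally real set, so they hold for all complex values with $c\ne0$.

Take $c=i$, and multiply $x,w,\hat x,\hat w$ by a square root of $-i$. The
potential becomes the real polynomial
\[
 \Phi=z\hat z+x_1\hat x_2-x_2\hat x_1+\frac12\sum_{a=1}^2
 \bigl(w_a+\hat w_a+\varphi(\hat z)x_a+\varphi(z)\hat x_a\bigr)^2 .
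\]
Its mixed Hessian has constant nonzero determinant, and
$\tr\calR^4=192(\varphi'(z)\varphi'(\hat z))^4$. Write
$\Phi=\sum X_j(Z)\hat X_j(\hat Z)$ with real polynomials $X_j,\hat X_j$.
The map $(X,\hat X)$ induces the metric of $\Phi$, and it is an immersion
because that metric is nondegenerate. Taking $\varphi=z^2/2$ and adding
flat factors proves the first assertion.

For the second, take $\varphi=z$, add flat factors to reach $n-1$
variables $Z$, and put $\rho=v+\hat v-\Phi$. The identities
\eqref{eq:lift} polarize in the same way. Thus, on $\{\rho>0\}$, the
potential $\log\rho$ satisfies
\[
 \Ric=(n+1)g,\qquad \tr(\calR-2\Id)^4=192\rho^4.
\]
Writing the polynomial $\rho$ as $\sum X_j\hat X_j$ gives the immersion
into para-complex projective space.
\end{proof}

\begin{remark}\label{rem:criterion}
Lee~\cite[Theorem 1.2]{Lee} gives a criterion for
Conjecture~\ref{conj:homogeneity} in terms of the polarized reciprocal of
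$\det g$. At any point, the weighted order of this function is at most
the sum of the weights of the $2n$ coordinates. A compact definite
example is homogeneous exactly when equality is attained over a Zariski
dense subset of the second factor.

For the metrics of Lemma~\ref{lem:lift}, this function is a constant
multiple of $\rho^{n+1}$. At each zero of the polarized $\rho$ there are
coordinates in which
\[
 \rho=u+\hat u-\sum_{j=1}^{n-1}\zeta_j\hat\zeta_j+O(3),
\]
with the remainder depending only on $\zeta$ and $\hat\zeta$. Give
$u,\hat u$ weight two and the other coordinates weight one. The order and
the sum of the weights are then both $2(n+1)$. Equality therefore holds
over every point of the second factor, although the metrics of
Theorem~\ref{thm:einstein} are nowhere locally homogeneous. The polarized
Einstein equation, even together with algebraicity and this equality,
does not force homogeneity. A proof of
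Conjecture~\ref{conj:homogeneity} must use definiteness or compactness.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BarrosRomero} M. Barros and A. Romero,
\emph{Indefinite K\"ahler manifolds}, Math. Ann. \textbf{261} (1982), 55--62.

\bibitem{Bochner} S. Bochner, \emph{Curvature in Hermitian metric},
Bull. Amer. Math. Soc. \textbf{53} (1947), 179--195.

\bibitem{CaibarLoi} M. Caib\u ar and A. Loi,
\emph{Compact projectively induced K\"ahler--Einstein surfaces},
arXiv:2609.22832.

\bibitem{Calabi53} E. Calabi, \emph{Isometric imbedding of complex
manifolds}, Ann. of Math. \textbf{58} (1953), 1--23.

\bibitem{Calabi79} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et
fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. \textbf{12} (1979),
269--294.

\bibitem{Chern} S.-S. Chern, \emph{Einstein hypersurfaces in a
K\"ahlerian manifold of constant holomorphic curvature},
J. Differential Geom. \textbf{1} (1967), 21--31.

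\bibitem{DiScalaSombra} A. J. Di Scala and M. Sombra,
\emph{K\"ahler--Einstein toric submanifolds of the projective space},
preprint.

\bibitem{Hano} J. Hano, \emph{Einstein complete intersections in complex
projective space}, Math. Ann. \textbf{216} (1975), 197--208.

\bibitem{Hervik} S. Hervik, \emph{Pseudo-Riemannian VSI spaces II},
Classical Quantum Gravity \textbf{29} (2012), 095011.

\bibitem{Hulin} D. Hulin, \emph{K\"ahler--Einstein metrics and projective
embeddings}, J. Geom. Anal. \textbf{10} (2000), 525--528.

\bibitem{Lee} C.-H. Lee, \emph{Projectively induced K\"ahler--Einstein
metrics on compact threefolds}, arXiv:2612.40889.

\bibitem{LoiMossa} A. Loi and R. Mossa, \emph{K\"ahler immersions of
K\"ahler--Ricci solitons into definite or indefinite complex space forms},
Proc. Amer. Math. Soc. \textbf{149} (2021), 4931--4941.

\bibitem{MannoSalis} G. Manno and F. Salis, \emph{Toric
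para-K\"ahler--Einstein manifolds immersed in para-K\"ahler space forms},
preprint.

\bibitem{MOR} B. Mathes, M. Omladi\v c, and H. Radjavi, \emph{Linear
spaces of nilpotents}, Linear Algebra Appl. \textbf{149} (1991), 215--225.

\bibitem{MontielRomero} S. Montiel and A. Romero, \emph{Complex Einstein
hypersurfaces of indefinite complex space forms},
Math. Proc. Cambridge Philos. Soc. \textbf{94} (1983), 495--508.

\bibitem{PedersenPoon} H. Pedersen and Y. S. Poon, \emph{Hamiltonian
constructions of K\"ahler--Einstein metrics and K\"ahler metrics of
constant scalar curvature}, Comm. Math. Phys. \textbf{136} (1991),
309--326.

\bibitem{PTV} F. Pr\"ufer, F. Tricerri, and L. Vanhecke, \emph{Curvature
invariants, differential operators and local homogeneity},
Trans. Amer. Math. Soc. \textbf{348} (1996), 4643--4652.

\bibitem{Romero} A. Romero, \emph{Some examples of indefinite complete
complex Einstein hypersurfaces not locally symmetric},
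Proc. Amer. Math. Soc. \textbf{98} (1986), 283--286.

\bibitem{Smyth} B. Smyth, \emph{Differential geometry of complex
hypersurfaces}, Ann. of Math. \textbf{85} (1967), 246--266.

\bibitem{Takeuchi} M. Takeuchi, \emph{Homogeneous K\"ahler submanifolds in
complex projective spaces}, Japan. J. Math. \textbf{4} (1978), 171--219.

\bibitem{Tsukada} K. Tsukada, \emph{Einstein K\"ahler submanifolds with
codimension $2$ in a complex space form}, Math. Ann. \textbf{274} (1986),
503--516.

\bibitem{Umehara87} M. Umehara, \emph{Einstein Kaehler submanifolds of a
complex linear or hyperbolic space}, T\^ohoku Math. J. \textbf{39} (1987),
385--389.

\bibitem{Umehara88} M. Umehara, \emph{Diastases and real analytic
functions on complex manifolds}, J. Math. Soc. Japan \textbf{40} (1988),
519--539.

\end{thebibliography}

\end{document}
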